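\documentclass[11pt]{amsart}
\usepackage{amssymb, hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{nrmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Hereditarily indecomposable continua with few orbits]{The pseudo-arc is the only hereditarily indecomposable plane continuum with fewer than continuum many orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a nondegenerate hereditarily indecomposable plane continuum other than the pseudo-arc has $2^{\aleph_0}$ orbits under its homeomorphism group and is not continuously homogeneous. This settles the planar case of a question of Lewis and of two questions posed by Boro\'nski, Prier, Smith and Sturm. The same conclusion holds for hereditarily indecomposable continua that are not tree-like, and for the non-chainable ones that are $\Gamma$-like for some graph $\Gamma$. We also show that without metrizability the number of orbits can be $3$ or $\aleph_0$.
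\end{abstract}

\maketitle

\section{Introduction}

A \emph{continuum} is a nonempty compact connected metric space. It is \emph{hereditarily indecomposable} if any two of its subcontinua are nested or disjoint. An \emph{$\eta$-map} is a continuous map whose fibers have diameter less than $\eta$. Given a finite graph $\Gamma$, a continuum is \emph{$\Gamma$-like} if it has an $\eta$-map into $\Gamma$ for every $\eta>0$. It is \emph{chainable} if it is $[0,1]$-like, and \emph{tree-like} if for every $\eta>0$ it has an $\eta$-map into some finite tree. By theorems of Bing \cite{bing48,bing51}, the \emph{pseudo-arc} is the only nondegenerate chainable hereditarily indecomposable continuum, and it is homogeneous.

By an \emph{orbit} of a space $X$ we mean an orbit of its homeomorphism group. The space is \emph{continuously homogeneous} if for all $x,y\in X$ some continuous surjection $X\to X$ takes $x$ to $y$. Write $\cc=2^{\aleph_0}$. Boro\'nski, Prier, Smith and Sturm \cite{BPSS} list three open questions about a hereditarily indecomposable continuum $X$. They attribute the first to Lewis and the second to Boro\'nski.
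\begin{enumerate}
\item[(Q1)] Can $X$ be continuously homogeneous without being homogeneous?
\item[(Q2)] Must $X$ have either one orbit or infinitely many?
\item[(Q3)] If $X$ has infinitely many orbits, must it have $\cc$ of them?
\end{enumerate}

The partial answers known to us concern continua that are not tree-like. There are uncountably many orbits when $\dim X>1$ (Rogers \cite{rogers85}), when $X$ is the pseudo-circle (Kennedy and Rogers \cite{KR}), and when $X$ is a pseudo-solenoid (see \cite{BK}). For the pseudo-circle the number was recently shown to be $\cc$ in \cite{revisited}. The main result of \cite{BPSS}, which extends work of Rogers \cite{rogers82} and of Sturm, is that a continuously homogeneous $X$ is tree-like. In the plane, Hoehn and Oversteegen \cite{HO16}, building on work of Oversteegen and Tymchatyn \cite{OT82}, proved that a nondegenerate $X$ with a \emph{single} orbit is a pseudo-arc. This was the last step in the classification of homogeneous plane continua. Here we reach their conclusion from any number of orbits below $\cc$, and from continuous homogeneity, and so answer all three questions for plane continua.

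One invariant handles the three questions together. Say that a pointed continuum $(M,m)$ \emph{reaches} $x\in X$ if there is a continuous surjection $f\colon M\to X$ with $f(m)=x$. Let $\nu(X)$ be the least cardinality of a family of pointed continua such that every point of $X$ is reached by a member of the family. Then $\nu(X)$ is at most the number of orbits of $X$. Also, $\nu(X)=1$ if $X$ is continuously homogeneous or is a continuous image of a homogeneous continuum.

\begin{main}
Let $X$ be a nondegenerate hereditarily indecomposable continuum that is not a pseudo-arc. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $X$ embeds in a surface;
\item[(b)] $X$ is not tree-like;
\item[(c)] $X$ is $\Gamma$-like for some finite graph $\Gamma$.
\end{enumerate}
Then $\nu(X)=\cc$. In particular, $X$ has exactly $\cc$ orbits and is not continuously homogeneous.
\end{main}

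We do not settle (Q1)--(Q3) for all metric continua. The case left over is that of nonplanar tree-like continua that are not $\Gamma$-like for any one graph $\Gamma$.

The proof goes as follows. From $\nu(X)<\cc$ we derive a comparison lemma, which takes the place of the Effros theorem: of two subcontinua passing through a suitable open set, one can be shadowed inside the other. Lifting this to a universal cover, a technique that goes back to Rogers \cite{rogers82} and is also used in \cite{BPSS}, shows that $X$ is tree-like. Next, an argument with span shows that if $X$ is not chainable, then it has a subcontinuum all of whose sufficiently large subcontinua are non-chainable. This yields three disjoint, almost parallel continua, each with three non-chainable pieces, and a count of winding numbers shows that the plane contains no such configuration. The use of span and of parallel continua in the plane is modeled on the treatment of the homogeneous case in \cite{OT82}, and the last step relies on the separator theorem of Hoehn and Oversteegen \cite{HO16,HO20}.

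We finish by observing that (Q2) and (Q3) have negative answers for Hausdorff continua. The examples are quotients of Smith's nonmetric pseudo-arc \cite{smith}.

For the basic theory of continua and their hyperspaces we refer to \cite{nadler,IN}.

\subsection{Facts from continuum theory}

All maps are continuous, $d$ denotes the metric at hand, and $\pi_1,\pi_2$ are the coordinate projections of a product.

The subcontinua of a continuum $X$ form a compact space in the Hausdorff metric. We fix on it a Whitney map $\mu$, that is, a continuous real function that vanishes on singletons and increases strictly with inclusion. We call $\mu(K)$ the \emph{size} of $K$. For every continuum $M$ and $m\in M$ there is an \emph{order arc} from $\{m\}$ to $M$: a continuous increasing family $(M_t)_{0\le t\le 1}$ of subcontinua with $M_0=\{m\}$ and $M_1=M$. If $K_n\subseteq Y$ are subcontinua and $\mu(K_n)\to\mu(Y)$, then $K_n\to Y$. Hence a nonempty open subset of $Y$ meets every subcontinuum of $Y$ whose size is close enough to $\mu(Y)$.

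Let $Y$ be a nondegenerate hereditarily indecomposable continuum. For $0\le s\le\mu(Y)$, the subcontinua of $Y$ of size $s$ partition $Y$. The \emph{composant} of a point is the union of the proper subcontinua containing it. The composants are dense and partition $Y$, and by a theorem of Mazurkiewicz there are $\cc$ of them.

Call a continuum \emph{$\eta$-thin} if it has an $\eta$-map into $\R$. This property passes to subcontinua. By the Tietze theorem and compactness, it defines an open subset of the hyperspace.

We need two theorems of Hoehn and Oversteegen.

\begin{fact}[{\cite[Theorem 1]{HO16}}]\label{span}
If a hereditarily indecomposable continuum $X$ is not chainable, then some continuum $S\subseteq X\times X$ with $\pi_1S\subseteq\pi_2S$ misses the diagonal.
\end{fact}

\begin{fact}[{\cite[Theorem 20]{HO16}, in the form given in \cite[Section 3]{HO20}}]\label{separator}
Let $Y$ be a hereditarily indecomposable continuum and $g\colon Y\to\Gamma$ a map into a graph. Let $W\subseteq\Gamma\times(0,1)$ be an open set that separates $\Gamma\times\{0\}$ from $\Gamma\times\{1\}$ in $\Gamma\times[0,1]$. Then there is a map $\tau\colon Y\to(0,1)$ with $(g(y),\tau(y))\in W$ for all $y\in Y$.
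\end{fact}

A map is \emph{essential} if it is not homotopic to a constant. Tree-like continua have trivial shape, and so do their finite products. Thus these spaces have no essential maps into polyhedra. We also use the following converse.

\begin{fact}\label{CC}
A continuum that is not tree-like has a subcontinuum with an essential map into a finite graph.
\end{fact}

\begin{proof}
In dimension one this is the theorem of Case and Chamberlin \cite{CC}. In higher dimensions, some map from a closed subset into the circle does not extend to the whole space. By the homotopy extension theorem that map is essential, so it is essential on some component of its domain.
\end{proof}

\section{Proof of the Main Theorem}

Throughout this section $X$ is a hereditarily indecomposable continuum. The first lemma is the familiar fact that maps onto such continua are confluent.

\begin{lemma}\label{lift}
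Let $f\colon M\to X$ be a map from a continuum, let $m\in M$, and let $L$ be a continuum with $f(m)\in L\subseteq f(M)$. Then some subcontinuum of $M$ containing $m$ is mapped onto $L$.
\end{lemma}

\begin{proof}
Take an order arc $(M_t)$ from $\{m\}$ to $M$, and choose $t$ with $\mu(f(M_t))=\mu(L)$. The continua $f(M_t)$ and $L$ meet and have the same size, so they are equal.
\end{proof}

\begin{lemma}[Comparison]\label{compare}
Suppose that $\nu(X)<\cc$. Let $Y\subseteq X$ be a subcontinuum and let $\e>0$. Then $Y$ has a nonempty relatively open subset $U$ with the following property. If $K,L$ are subcontinua of $X$, $x\in K\cap U$ and $y\in L\cap U$, then there is a continuum $C\subseteq K\times L$ such that
\begin{itemize}
\item $(x,y)\in C$;
\item $d(u,v)\le\e$ for all $(u,v)\in C$;
\item $\pi_1C=K$ or $\pi_2C=L$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R$ be the union of all continua $D\subseteq X\times X$ such that $\pi_1D=\pi_2D=X$ and $d\le\e$ on $D$. The relation $R$ is reflexive and symmetric, and it is closed because the hyperspace is compact. We claim that $U\times U\subseteq R$ for some nonempty relatively open $U\subseteq Y$.

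Suppose not. Then every nonempty open subset of $Y$ contains the closures of two nonempty open sets $V_0,V_1$ with $(\overline{V_0}\times\overline{V_1})\cap R=\emptyset$. Iterating along the binary tree gives $\cc$ points, no two of which are $R$-related. Since $\nu(X)<\cc$, uncountably many of them are reached by the same pointed continuum $(M,m)$. The space of maps $M\to X$ is separable, so two of these points, say $a\ne b$, are reached by surjections $f,g$ at uniform distance at most $\e$. The continuum $\{(f(z),g(z)):z\in M\}$ shows that $(a,b)\in R$, a contradiction.

Now let $K,L,x,y$ be as in the statement. Take $D\ni(x,y)$ as in the definition of $R$, and an order arc $(D_t)$ from $\{(x,y)\}$ to $D$. Let $C=D_t$, where $t$ is the largest parameter with $D_t\subseteq K\times L$. Suppose that $\pi_1C\ne K$ and $\pi_2C\neq L$. Then $t<1$, and for $t'$ slightly larger than $t$ we still have $\mu(\pi_1D_{t'})<\mu(K)$ and $\mu(\pi_2D_{t'})<\mu(L)$. These projections meet $K$ and $L$ respectively, so $D_{t'}\subseteq K\times L$. This contradicts the choice of $t$.
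\end{proof}

\begin{thm}\label{treelike}
If $\nu(X)<\cc$, then $X$ is tree-like.
\end{thm}

\begin{proof}
Suppose not. A map into a graph that is inessential on a closed set is inessential on a neighborhood of it. Hence Fact \ref{CC} and Zorn's lemma give a subcontinuum $K$ and an essential map $f\colon K\to\Gamma$ that is inessential on every proper subcontinuum of $K$. We may assume that $\Gamma$ is a connected simplicial graph with edges of length one. Let $p\colon T\to\Gamma$ be the universal cover. It is a locally finite tree, and we give it the path metric.

For a proper subcontinuum $A$ of $K$, the map $f|A$ has a lift $f_A\colon A\to T$, unique up to a deck transformation. For $x\in A$ put
\[
w(A)=\diam f_A(A),\qquad e(A,x)=\max_{u\in A}d(f_A(x),f_A(u)).
\]
These numbers do not depend on the lift. The function $w$ is monotone. It is continuous on the proper subcontinua, since each $f_A$ extends to a lift of $f$ on a neighborhood of $A$.

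We first show that $w$ is unbounded. Suppose that it is bounded, and consider the covering space
\[
\widetilde K=\{(x,t)\in K\times T: f(x)=p(t)\}
\]
of $K$. Over a proper subcontinuum $A$, its components are the graphs of the lifts of $f|A$. For $z=(x,t)\in\widetilde K$, take the component containing $z$ over each proper subcontinuum $A\ni x$, and let $\Lambda(z)$ be the closure of the union of these components. As $w$ is bounded, $\Lambda(z)$ is a continuum. It projects onto $K$ because composants are dense. So there is a minimal continuum $Z\subseteq\widetilde K$ that projects onto $K$.

By Lemma \ref{lift}, $\Lambda(z)\subseteq Z$ for each $z\in Z$, and therefore $\Lambda(z)=Z$. The same holds for each translate $gZ$ by a deck transformation. Thus $Z\cap gZ\neq\emptyset$ implies $Z=gZ$. This forces $g=1$, since a nontrivial deck transformation has unbounded orbits. Hence $Z$ projects bijectively onto $K$ and is the graph of a lift of $f$. This is impossible because $f$ is essential, so $w$ is unbounded.

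Choose $\e>0$ so that $d(u,v)\le\e$ implies $d(f(u),f(v))<1$, and let $U\subseteq K$ be given by Lemma \ref{compare}. Choose $0<s<\mu(K)$ so that every subcontinuum of $K$ of size $s$ meets $U$, and let $b$ be the maximum of $w$ on these subcontinua. If $w(A)>b$, then $A$ is a union of subcontinua of size $s$. So every point of $f_A(A)$ is within $b$ of $f_A(A\cap U)$.

Fix $r>4b+4$. Since $w$ is continuous along order arcs and unbounded, there are proper subcontinua $A,B$ with $w(A)=3r$ and $w(B)=2r$. The subtree $f_A(A)$ lies within $3r/2$ of the midpoint of a diameter. Using this midpoint, and an endpoint of a diameter of $f_B(B)$, we find $x\in A\cap U$ and $y\in B\cap U$ with
\[
e(A,x)\le \tfrac32r+b,\qquad e(B,y)\ge 2r-b.
\]
Let $C\subseteq A\times B$ be given by Lemma \ref{compare}, and choose the lifts so that $d(f_A(x),f_B(y))<1$. Points at distance $1$ in $T$ project to points at distance $1$ in $\Gamma$. Hence $d(f_A(u),f_B(v))$ never equals $1$ on $C$, and by connectedness it is less than $1$ throughout $C$.

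If $\pi_1C=A$, then $w(A)\le w(B)+2$. If $\pi_2C=B$, then $e(B,y)\le e(A,x)+2$. Both inequalities contradict $r>4b+4$.
\end{proof}

The next theorem says that when $\nu(X)<\cc$, a failure of chainability cannot be confined to a few subcontinua.

\begin{thm}\label{spread}
Suppose that $\nu(X)<\cc$ and that $X$ is not chainable. Then there are a subcontinuum $Y$ and numbers $\eta>0$ and $0<s<\mu(Y)$ such that no subcontinuum of $Y$ of size $s$ is $\eta$-thin.
\end{thm}

\begin{proof}
By Fact \ref{span} and Zorn's lemma, there is a continuum $S\subseteq X\times X$ that misses the diagonal and is minimal subject to $\pi_1S\cap\pi_2S\ne\emptyset$. Its projections are nested, say $\pi_2S\subseteq\pi_1S$. By Lemma \ref{lift}, some subcontinuum $S'\subseteq S$ has $\pi_1S'=\pi_2S$. The projections of $S'$ meet, so $S'=S$. Thus $\pi_1S=\pi_2S$. Call this continuum $Y$; it is nondegenerate. By minimality, a proper subcontinuum of $S$ has disjoint projections. In particular:
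\begin{equation}\tag{$*$}
\text{both projections of a proper subcontinuum of $S$ are proper in $Y$.}
\end{equation}

Choose $\eta>0$ with $d\ge3\eta$ on $S$, and let $U\subseteq Y$ be given by Lemma \ref{compare} for $\e=\eta$. Using a Whitney map for $S$, choose a compact family $\mathcal F$ of proper subcontinua of $S$ that covers $S$ and whose members all meet both $\pi_1^{-1}(U)$ and $\pi_2^{-1}(U)$. By $(*)$ and compactness, there is $0<s_0<\mu(Y)$ such that both projections of every member of $\mathcal F$ have size at most $s_0$. Let $E$ be the union of those subcontinua of $Y$ of size $s_0$ that are not $\eta$-thin. This set is compact.

We claim that every point of $S$ has a coordinate in $E$. Otherwise, let $F\in\mathcal F$ contain a point with neither coordinate in $E$, and put $K=\pi_1F$ and $L=\pi_2F$. Each of $K,L$ lies in an $\eta$-thin continuum of size $s_0$. So there are $\eta$-maps $\varphi\colon K\to\R$ and $\psi\colon L\to\R$. Both $K$ and $L$ meet $U$, so Lemma \ref{compare} gives a continuum $C\subseteq K\times L$.

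Apply $\varphi\times\psi$. In the possibly degenerate rectangle $\varphi(K)\times\psi(L)$, the image of $F$ meets all four sides, and the image of $C$ joins two opposite sides. The two images therefore intersect. This gives $(u,v)\in F$ and $(u',v')\in C$ with $\varphi(u)=\varphi(u')$ and $\psi(v)=\psi(v')$. Then
\[
d(u,v)\le d(u,u')+d(u',v')+d(v',v)<3\eta,
\]
contrary to the choice of $\eta$. The claim follows.

Consequently, for some $i\in\{1,2\}$, the closed set $S\cap\pi_i^{-1}(E)$ contains a nonempty open subset $W$ of $S$. Suppose that there are subcontinua $L_n\subseteq Y\setminus E$ converging to $Y$. By Lemma \ref{lift} there are subcontinua $S_n\subseteq S$ with $\pi_iS_n=L_n$. They miss $W$. So any limit of a subsequence is a proper subcontinuum of $S$ that $\pi_i$ maps onto $Y$, contradicting $(*)$.

Hence there is $s\in[s_0,\mu(Y))$ such that every subcontinuum of $Y$ of size $s$ meets $E$. Such a subcontinuum contains a continuum of size $s_0$ that is not $\eta$-thin, so it is not $\eta$-thin either.
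\end{proof}

\begin{cor}\label{graphlike}
If $\nu(X)<\cc$ and $X$ is $\Gamma$-like for a finite graph $\Gamma$, then $X$ is chainable.
\end{cor}

\begin{proof}
Otherwise take $Y,\eta,s$ from Theorem \ref{spread}. Let $\Gamma$ have $k$ vertices, and choose $k+1$ pairwise disjoint subcontinua of $Y$ of size $s$. For small enough $\e<\eta$, an $\e$-map $X\to\Gamma$ takes them to pairwise disjoint sets. One of these sets contains no vertex, so it lies in an open edge. The corresponding subcontinuum is then $\eta$-thin, a contradiction.
\end{proof}

We now turn to the plane, which we identify with $\C$. The picture behind the next lemma is that of three parallel segments with three marked points on each: the middle point of the middle segment is trapped in a strip. The first half of the proof locates this point by a count in the spirit of van Kampen's proof that $K_{3,3}$ is not planar. The second half follows the treatment of strips in \cite{HO20}.

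\begin{lemma}\label{three}
Let $N$ be a continuum, let $m_1,m_2,m_3\in N$, and let $\e>0$. Let $f_1,f_2,f_3\colon N\to\C$ be maps at mutual uniform distance at most $\e$ whose images $K_1,K_2,K_3$ are tree-like and pairwise disjoint. For $\beta,j\in\{1,2,3\}$, let $Y_{\beta j}\subseteq K_\beta$ be a hereditarily indecomposable continuum such that
\[
f_\beta(m_j)\in Y_{\beta j}\quad\text{and}\quad \dist(Y_{\beta j},f_\beta(m_i))>5\e\ \text{ for } i\ne j.
\]
Then some $Y_{\beta j}$ is $10\e$-thin.
\end{lemma}

\begin{proof}
For $\alpha\neq\beta$, the product $K_\alpha\times K_\beta$ has no essential map into the circle. So $u-v$ has a continuous argument $A_{\alpha\beta}(u,v)$ on it. The difference $A_{\alpha\beta}(u,v)-A_{\beta\alpha}(v,u)$ is constant. Reading the subscripts of the points $m_j$ modulo $3$, put
\[
\theta_{\alpha\beta}(i,j)=A_{\alpha\beta}(f_\alpha(m_i),f_\beta(m_j))
\]
and
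\begin{align}
\omega_{\alpha\beta}&=\sum_{j=1}^3\bigl(\theta_{\alpha\beta}(j+1,j)-\theta_{\alpha\beta}(j,j+1)\bigr)\label{first}\\
&=\sum_{j=1}^3\bigl(\theta_{\alpha\beta}(j+1,j)-\theta_{\alpha\beta}(j-1,j)\bigr).\label{second}
\end{align}
By \eqref{first}, $\omega_{\beta\alpha}=-\omega_{\alpha\beta}$.

Changing a vector of length more than $4\e$ by at most $\e$ changes its direction by less than $\pi/12$. The $j$th term of \eqref{first} compares the arguments of two vectors that are within $\e$ of $f_\beta(m_{j+1})-f_\beta(m_j)$ and of its negative, respectively. That term therefore differs by less than $\pi/6$ from an odd multiple of $\pi$. There are three terms, so $|\omega_{\alpha\beta}|>\pi/2$.

Suppose that for each $\beta$ the two numbers $\omega_{\alpha\beta}$ with $\alpha\ne\beta$ have a common sign. By antisymmetry these three signs are pairwise opposite, which is absurd. So we can name the three indices $\alpha,\beta,\gamma$ in such a way that
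\begin{equation}\label{gap}
|\omega_{\alpha\beta}-\omega_{\gamma\beta}|>\pi.
\end{equation}

Let $D=\{(f_\alpha(z),f_\gamma(z)):z\in N\}\subseteq\C^2$, let $q_i=(f_\alpha(m_i),f_\gamma(m_i))$, and let $y_j=f_\beta(m_j)$. The function
\[
\Theta((a,c),y)=A_{\alpha\beta}(a,y)-A_{\gamma\beta}(c,y)
\]
is a continuous argument of $(a-y)/(c-y)$ on $D\times K_\beta$. For $i\ne j$ we have $|f_\alpha(m_i)-y_j|>4\e$. Hence $\Theta(q_i,y_j)$ differs by less than $\pi/12$ from $2\pi n_{ij}$ for some integer $n_{ij}$. By \eqref{second},
\[
\omega_{\alpha\beta}-\omega_{\gamma\beta}=\sum_{j=1}^3\bigl(\Theta(q_{j+1},y_j)-\Theta(q_{j-1},y_j)\bigr).
\]
So \eqref{gap} gives an index $j$ with $n_{j+1,j}\ne n_{j-1,j}$. We show that $Y=Y_{\beta j}$ is $10\e$-thin.

Choose connected open sets $O\supseteq D$ in $\C^2$ and $V\supseteq Y$ in $\C$ so small that:
\begin{itemize}
\item $a\ne y\ne c$ on $O\times V$, and $\Theta|(D\times Y)$ extends to a continuous argument of $(a-y)/(c-y)$ on $O\times V$, which we again call $\Theta$;
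\item $|a-c|<2\e$ for all $(a,c)\in O$;
\item $|f_\alpha(m_{j\pm1})-y|>4\e$ for all $y\in V$.
\end{itemize}
On the part of $O\times V$ where $|a-y|\ge4\e$, the value of $\Theta$ is within $\pi/6$ of $2\pi n$ for a unique integer $n=n((a,c),y)$, and this integer is locally constant there. Since $V$ is connected, $n(q_{j\pm1},y)=n_{j\pm1,j}$ for all $y\in V$.

Take a path $t\mapsto(a(t),c(t))$, $0\le t\le1$, in $O$ from $q_{j-1}$ to $q_{j+1}$. The continuum $Y$ is nowhere dense in $\C$. Pushing it into the $1$-skeleton of a fine grid gives a graph $\Gamma\subseteq V$ and a map $g\colon Y\to\Gamma$ with $|g(y)-y|<\e$. The set
\[
W=\{(y,t)\in\Gamma\times[0,1]:|a(t)-y|<4\e\}
\]
is open and lies in $\Gamma\times(0,1)$. On its complement, $n((a(t),c(t)),y)$ is locally constant. It equals $n_{j-1,j}$ on $\Gamma\times\{0\}$ and $n_{j+1,j}$ on $\Gamma\times\{1\}$. Thus $W$ separates these two sets.

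Let $\tau$ be given by Fact \ref{separator}. Then $|a(\tau(y))-y|<5\e$ for all $y\in Y$, so $\tau$ is a $10\e$-map.
\end{proof}

\begin{thm}\label{plane}
If $X\subseteq\C$ and $\nu(X)<\cc$, then $X$ is chainable.
\end{thm}

\begin{proof}
By Theorem \ref{treelike}, $X$ and all its subcontinua are tree-like. Suppose that $X$ is not chainable, and take $Y,\eta,s$ from Theorem \ref{spread}. For $z\in Y$, let $Y(z)$ be the subcontinuum of size $s$ that contains $z$.

Choose one point from each of the $\cc$ composants of $Y$. Uncountably many of these points, say $(x_\xi)_{\xi\in I}$, are reached by the same pointed continuum $(M,m)$. Let $f_\xi\colon M\to X$ be a surjection with $f_\xi(m)=x_\xi$. We shall shrink $I$ twice, keeping it uncountable.

Fix an order arc $(M_t)$ from $\{m\}$ to $M$. For each $\xi$ there is a rational $t$ with $s<\mu(f_\xi(M_t))<\mu(Y)$. We may assume that one $t$ serves for all $\xi$, and we put $N=M_t$. Then $K_\xi=f_\xi(N)$ is a proper subcontinuum of $Y$ containing $x_\xi$. So the continua $K_\xi$ are pairwise disjoint.

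For each $\xi$, consider the triples $(m_1,m_2,m_3)\in N^3$ for which the three continua $Y(f_\xi(m_j))$ are pairwise disjoint. They form an open set, because the relation $Y(z)=Y(z')$ is closed. This set is nonempty: as $\mu(K_\xi)>s$, it contains every triple that is mapped into three different composants of $K_\xi$. Choose such a triple from a fixed countable dense subset of $N^3$. Choose also a rational $\e\in(0,\eta/10)$ such that the three continua are at mutual distance more than $5\e$. We may assume that the triple and $\e$ do not depend on $\xi$.

By separability, three of the maps $f_\xi|N$ are at mutual uniform distance at most $\e$. Lemma \ref{three} now shows that some $Y(f_\xi(m_j))$ is $10\e$-thin, and hence $\eta$-thin. This contradicts the choice of $Y,\eta,s$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Bing's theorem, $X$ is not chainable. Suppose that $\nu(X)<\cc$. Theorem \ref{treelike} rules out (b), and Corollary \ref{graphlike} rules out (c).

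In case (a), we may assume that the surface is connected and has no boundary. Since $X$ is tree-like, its inclusion is inessential. It therefore lifts to an embedding into the universal cover, which is the plane or the sphere. In either case $X$ embeds in the plane, and this contradicts Theorem \ref{plane}.

Thus $\nu(X)=\cc$. In particular $X$ is not continuously homogeneous, and its number of orbits lies between $\nu(X)$ and $|X|=\cc$.
\end{proof}

\begin{cor}
For a nondegenerate hereditarily indecomposable plane continuum $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is a pseudo-arc;
\item $X$ has fewer than $\cc$ orbits;
\item $X$ is continuously homogeneous;
\item $X$ is a continuous image of a homogeneous continuum.
\end{enumerate}
Thus for plane continua the answer to \textup{(Q1)} is no, and the answers to \textup{(Q2)} and \textup{(Q3)} are yes.
\end{cor}

\begin{proof}
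The pseudo-arc is homogeneous, so (1) implies the other conditions. Each of (2)--(4) gives $\nu(X)<\cc$, and hence (1) by the Main Theorem.
\end{proof}

\begin{nrmk}
Theorems \ref{treelike} and \ref{spread} make no assumption on embeddings. They show that a metric continuum answering (Q1) positively, or (Q2) or (Q3) negatively, must be tree-like and must contain $\cc$ pairwise disjoint non-chainable subcontinua. In particular, the conclusion of the Main Theorem also holds for every non-chainable hereditarily indecomposable continuum whose nondegenerate proper subcontinua are pseudo-arcs.
\end{nrmk}

\section{Connection to Nonmetrizable Continua}

A \emph{Hausdorff continuum} is a nonempty compact connected Hausdorff space. In this section we show that (Q2) and (Q3) have negative answers in this larger class. We use theorems of Lehner and Lewis.

\begin{fact}[\cite{lehner}]\label{lehner}
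Let $A_1,\dots,A_n$ be subcontinua lying in distinct composants of a pseudo-arc $K$, and let $A_1',\dots,A_n'$ be subcontinua lying in distinct composants of a pseudo-arc $K'$. Then any homeomorphisms $A_i\to A_i'$ have a common extension to a homeomorphism $K\to K'$.
\end{fact}

\begin{lemma}\label{stabilizer}
Let $K$ and $A_1,\dots,A_n$ be as in Fact \ref{lehner}, and let $C_i$ be the composant containing $A_i$. The group of homeomorphisms of $K$ that fix $\bigcup_iA_i$ pointwise is transitive on each $C_i\setminus A_i$ and on $K\setminus\bigcup_iC_i$.
\end{lemma}

\begin{proof}
The last assertion is immediate from Fact \ref{lehner}. For $x\in C_i\setminus A_i$, let $L_x$ be the smallest continuum containing $A_i\cup\{x\}$. It is a pseudo-arc in which $A_i$ and $x$ lie in different composants. So for $x,y\in C_i\setminus A_i$ there is a homeomorphism $L_x\to L_y$ that fixes $A_i$ pointwise and takes $x$ to $y$. A second application of Fact \ref{lehner} extends it to $K$, fixing the other $A_j$ pointwise.
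\end{proof}

\begin{fact}[\cite{lewis}]\label{lewis}
For every one-dimensional continuum $M$ there are a one-dimensional continuum $\widehat M$ and an open surjection $q\colon\widehat M\to M$ such that:
\begin{enumerate}
\item every fiber of $q$ is a pseudo-arc, and is nested with every subcontinuum that meets it;
\item if $h$ is a homeomorphism of $M$ and $h(q(x))=q(y)$, then there is a homeomorphism $\widehat h$ of $\widehat M$ with $q\circ\widehat h=h\circ q$ and $\widehat h(x)=y$.
\end{enumerate}
\end{fact}

By (1), a subcontinuum of $\widehat M$ either lies in a fiber or is a union of fibers. So $\widehat M$ is hereditarily indecomposable if $M$ is.

Following Smith \cite{smith} (see also \cite{BS}), let $P_0=P$ be a pseudo-arc, let $P_{\alpha+1}=\widehat{P_\alpha}$ for $\alpha<\omega_1$, and take inverse limits at limit ordinals. Put $\Omega=P_{\omega_1}$, and let $q\colon\Omega\to P$ be the projection. By transfinite induction, $\Omega$ is a hereditarily indecomposable Hausdorff continuum, the fibers of $q$ are connected, every subcontinuum not lying in a fiber is a union of fibers, and $q$ has the lifting property (2). A nonempty $G_\delta$ subset of $\Omega$ contains a fiber of the projection to some $P_\alpha$ with $\alpha<\omega_1$. So no point of $\Omega$ is a $G_\delta$.

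\begin{prop}
There are hereditarily indecomposable Hausdorff continua with exactly $3$ orbits and with exactly $\aleph_0$ orbits.
\end{prop}

\begin{proof}
For a closed set $Z\subseteq P$, form $X_Z$ from $\Omega$ by collapsing each fiber $q^{-1}(z)$ with $z\in Z$ to a point, which we again call $z$. The equivalence relation is closed and has connected classes. So $X_Z$ is a hereditarily indecomposable Hausdorff continuum. Let $r\colon X_Z\to P$ be induced by $q$. The properties of $\Omega$ give the following.
\begin{enumerate}
\item[(i)] The $G_\delta$ points of $X_Z$ are exactly the points of $Z$. Hence every homeomorphism of $X_Z$ preserves $Z$.
\item[(ii)] The subcontinua of $X_Z$ that do not lie in a fiber of $r$ are exactly the preimages of the nondegenerate subcontinua of $P$.
\item[(iii)] If a homeomorphism of $P$ fixes $Z$ pointwise and takes $r(x)$ to $r(y)$, then $x$ and $y$ are in the same orbit of $X_Z$.
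\end{enumerate}

First let $Z=\{p\}$, and let $C$ be the composant of $p$ in $P$. By (ii), $r^{-1}(C)$ is the composant of $p$ in $X_Z$. By (i), the three sets
\[
\{p\},\qquad r^{-1}(C)\setminus\{p\},\qquad X_Z\setminus r^{-1}(C)
\]
are invariant. By (iii) and Lemma \ref{stabilizer}, each of them is a single orbit.

For the second example, choose subcontinua $P=K_0\supsetneq K_1\supsetneq\cdots$ with intersection $\{p\}$. Choose $z_j\in K_j$ outside the composant of $K_j$ that contains $K_{j+1}$, and let $Z=\{p,z_0,z_1,\dots\}$. By Lemma \ref{stabilizer}, the set $K_j\setminus K_{j+1}$ consists of four orbits of the group of homeomorphisms of $K_j$ that fix $K_{j+1}\cup\{z_j\}$ pointwise. Applying Fact \ref{lehner} $j$ times, we extend any such homeomorphism to a homeomorphism of $P$ that fixes $Z$ pointwise. By (iii), $X_Z$ has only countably many orbits.

On the other hand, $p$ is the only non-isolated point of $Z$, so by (i) every homeomorphism of $X_Z$ fixes it. By (ii), the smallest subcontinuum containing $p$ and $z_j$ is $r^{-1}(K_j)$, which omits exactly $j$ points of $Z$. So the points $z_j$ lie in pairwise different orbits.
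\end{proof}

\end{document}
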